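\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\title[A short proof of the local Li--Yau estimate]{A short proof of the local Li--Yau estimate on $RCD^*(K,N)$ metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\ls}{\leqslant}
\newcommand{\gs}{\geqslant}
\newcommand{\ip}[2]{\langle{#1},{#2}\rangle}
\newcommand{\La}{\mathscr L}
\newcommand{\Pa}{\mathscr P}
\newcommand{\V}{\mathbb V}
\newcommand{\T}{\mathcal T}

\begin{document}

\begin{abstract}
We give a short proof of Zhang and Zhu's local Li--Yau estimate for weak solutions of the heat equation on $RCD^*(K,N)$ spaces. The solution is approximated by globally defined functions, and the Li--Yau quantity is compared with an explicit barrier by one integration by parts. Neither a pointwise maximum principle nor any local regularity theory is used. The method also gives the sharp local Yau estimate for harmonic functions.
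\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the theory of the heat equation under a lower Ricci bound rests on the following inequality.

\begin{thm}[Li--Yau \cite{ly86}]
Let $M^n$ be a complete Riemannian manifold with $Ric\gs-k$, $k\gs0$. If $u=e^f$ solves the heat equation on $B_{2R}\times(0,\infty)$ and $\alpha>1$, then on $B_R\times(0,\infty)$
\[
|\nabla f|^2-\alpha\,\partial_tf\ls\frac{n\alpha^2}{2t}+C_n\alpha^2\Big(\frac{k}{\alpha-1}+\frac{\alpha^2}{(\alpha-1)R^2}+\frac{\sqrt k}{R}\Big).
\]
\end{thm}

For a metric measure space $(X,d,\mu)$, the hypotheses on curvature and dimension are replaced by the condition $RCD^*(K,N)$; see \cite{eks15}. Under this condition, Li--Yau inequalities for the global heat flow were proved with semigroup methods by Garofalo--Mondino \cite{gm14} and Jiang \cite{jia15}. The local estimate is due to Zhang and Zhu.

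\begin{thm}[Zhang--Zhu {\cite[Theorem 1.4]{zz16}}]\label{thm-zz}
Suppose that $(X,d,\mu)$ satisfies $RCD^*(-K,N)$ with $K\gs0$ and $N\in[1,\infty)$. Let $T_*\in(0,\infty]$, let $u\in W^{1,2}(B_{2R}\times(0,T_*))$ be a positive locally weak solution of the heat equation, and put $f=\ln u$. For all $T\in(0,T_*)$, $\alpha>1$ and $\beta\in(0,1)$, almost everywhere on $B_R\times(\beta T,T]$,
\begin{equation}\label{eq-zz}
\begin{split}
|\nabla f|^2-\alpha\,\partial_tf\ls{}&\max\Big\{1,\frac12+\frac{KT}{2(\alpha-1)}\Big\}\frac{N\alpha^2}{2T\beta^2}\\
&+\frac{C_N\alpha^4}{R^2(\alpha-1)(1-\beta)\beta^2}+\frac{C_N\alpha^2}{\beta^2}\Big(\frac{\sqrt K}{R}+\frac1{R^2}\Big).
\end{split}
\end{equation}
\end{thm}

Their proof has two parts. First, the Bochner formula is localized to $u$. This needs the local boundedness of weak solutions, the local Lipschitz estimate for the Poisson equation, and cut-off functions with bounded Laplacian. Second, the classical argument at a maximum point is carried out at a sequence of almost maximum points. These are produced by a maximum principle of Omori--Yau type, which is derived from a Kato inequality for weighted measure-valued Laplacians. That principle remains the tool of later work on local estimates, such as \cite{hz17,bha26}. Recently, Baudoin--Yang \cite{by26} obtained local Li--Yau inequalities on Dirichlet spaces from Harnack and gradient bounds, for some $\alpha$ and with unspecified constants.

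We replace both parts by elementary arguments. For the first, we change the solution instead of localizing the Bochner formula. Let $\T$ be the space of $f\in D(\Delta)$ such that $f$ and $\Delta f$ belong to $W^{1,2}(X)\cap L^\infty(X)$. The global Bochner formula applies directly to such functions.

\begin{thm}\label{thm-app}
Let $X$ and $u$ be as in Theorem \ref{thm-zz}, let $B=B_{3R/2}$ and $T\in(0,T_*)$. There are nonnegative functions $v_j\in C^\infty([0,T];\T)$ such that $\Delta v_j=\partial_tv_j$ on $B$ for every $t$, and
\[
|v_j-u|+|\partial_t(v_j-u)|+|\nabla(v_j-u)|\to0\quad\text{in }L^2(B\times(0,T)).
\]
\end{thm}

For the second part, we do not multiply $|\nabla f|^2-\alpha\partial_tf$ by a cut-off function. We subtract from it a supersolution that is infinite on the parabolic boundary. The positive part of the difference is then a test function, and Gronwall's lemma shows that it vanishes. This gives the main result.

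\begin{thm}\label{thm-main}
Let $X$, $u$ and $f$ be as in Theorem \ref{thm-zz}, and let $\alpha>1$. For almost every $(x,t)\in B_R\times(0,T_*)$,
\begin{equation}\label{eq-main}
|\nabla f|^2-\alpha\,\partial_tf\ls\max\Big\{1,\frac12+\frac{Kt}{2(\alpha-1)}\Big\}\frac{N\alpha^2}{2t}+9N^2\alpha^2\Big(\frac{\alpha^2}{(\alpha-1)R^2}+\frac{\sqrt K}{R}\Big).
\end{equation}
\end{thm}

When $\beta T<t\ls T$ we have $Kt\ls KT$ and $1/t\ls1/(\beta^2T)$. Hence \eqref{eq-main} implies \eqref{eq-zz}, with $C_N=9N^2$. Letting $R\to\infty$ recovers \cite[Corollary 1.5]{zz16}.

\begin{cor}
If $u$ is a positive locally weak solution on every cylinder $B_R\times(0,T_*)$, then \eqref{eq-main} holds almost everywhere on $X\times(0,T_*)$ without the term involving $R$.
\end{cor}

The same two steps apply to harmonic functions.

\begin{thm}\label{thm-yau}
Suppose that $(X,d,\mu)$ satisfies $RCD^*(-K,N)$ with $K\gs0$ and $N\in(1,\infty)$. Every positive harmonic function $u$ on $B_{2R}$ satisfies
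\[
|\nabla\ln u|\ls\sqrt{(N-1)K}+\frac{9N}{R}\quad\text{almost everywhere on }B_R.
\]
\end{thm}

This is the form known on manifolds \cite{cy75,lw02}. It implies \cite[Theorem 1.6]{zz16}, where the two terms carry the factors $\sqrt{(1+\beta)/(1-\beta)}$ and $1/\sqrt{\beta(1-\beta)}$.

The individual devices used below are classical. Theorem \ref{thm-app} is proved by the penalty method \cite{lio69}. The differential inequality \eqref{eq-G} is that of Li and Yau. Barriers that blow up at the boundary go back to Keller and Osserman \cite{kel57,oss57}, and ours is the reciprocal of a weight of Cheng--Yau type \cite{cy75}. Gigli--Tamanini \cite{gt17} used a weak comparison principle to prove a global Li--Yau bound on compact $RCD^*$ spaces, and a Gronwall argument also underlies the maximum principle of Zhang and Zhu \cite[Lemma 4.3]{zz16}. In Section \ref{sec-yau} we apply the Bochner formula to a power of the solution, which is an instance of the self-improvement argument of Bakry--Qian \cite{bq00}. No result of \cite{zz16} is used.

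\section{Preliminaries}

Throughout, $(X,d,\mu)$ is a proper $RCD^*(-K,N)$ space with ${\rm supp}\,\mu=X$, $K\gs0$ and $N\in[1,\infty)$. All balls are centered at a fixed point $p$, and
\[
r=d(p,\cdot),\qquad\rho=3R/2,\qquad B=B_\rho.
\]

\subsection{Sobolev spaces and the weak Laplacian}

We use the first order calculus of \cite{gig15}. The space $\V=W^{1,2}(X)$ is a Hilbert space in which Lipschitz functions are dense. The product $\ip{\nabla f}{\nabla g}$ obeys the chain and Leibniz rules. It is local: $|\nabla g|=0$ almost everywhere on $\{g=0\}$. The generator of the Dirichlet form $\int|\nabla f|^2d\mu$ is $\Delta$, and its semigroup is $H_t$.

Let $\Omega$ be open, $g\in W^{1,2}_{\rm loc}(\Omega)$ and $k\in L^1_{\rm loc}(\Omega)$. We write $\La g\gs k$ on $\Omega$ if
\[
-\int\ip{\nabla g}{\nabla\phi}\,d\mu\gs\int k\phi\,d\mu
\]
for all nonnegative $\phi\in\V\cap L^\infty$ with compact support in $\Omega$. The relations $\La g\ls k$ and $\La g=k$ are defined likewise, and $g$ is harmonic if $\La g=0$.

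A function $u\in W^{1,2}(\Omega\times I)$ is a \emph{locally weak solution} of the heat equation if
\begin{equation}\label{eq-weak}
\int_I\int_\Omega\big(\partial_tu\,\phi+\ip{\nabla u}{\nabla\phi}\big)\,d\mu\,dt=0
\end{equation}
for all Lipschitz $\phi$ with compact support in $\Omega\times I$. The only regularity we use is that $u\in L^2(I;W^{1,2}(\Omega))$ and $\partial_tu\in L^2(\Omega\times I)$. By density, \eqref{eq-weak} holds for every $\phi\in L^2(I;\V)$ that vanishes outside a fixed compact subset of $\Omega$.

\subsection{The global Bochner formula and the Laplacian comparison}

Curvature enters the proof of Theorem \ref{thm-main} only through the next two known results. We norm $\T$ by the sum of the $\V$ and $L^\infty$ norms of $f$ and $\Delta f$.

\begin{lem}\label{lem-boch}
Let $f\in\T$. Then:
\begin{enumerate}
\item[(i)] \cite[Theorem 3.1]{ams16} $\||\nabla f|\|_\infty\ls C_K(\|f\|_\infty+\|\Delta f\|_\infty)$;
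\item[(ii)] \cite[Lemma 3.2]{sav14} $|\nabla f|^2\in\V$;
\item[(iii)] \cite[Theorem 4.8]{eks15} on $X$,
\[
\tfrac12\La|\nabla f|^2\gs\tfrac1N(\Delta f)^2+\ip{\nabla f}{\nabla\Delta f}-K|\nabla f|^2.
\]
\end{enumerate}
\end{lem}

In \cite{eks15}, (iii) is stated for test functions with bounded Laplacian. The form above follows from (ii), since $\varepsilon^{-1}\int_0^\varepsilon H_s\phi\,ds$ is such a test function and tends to $\phi$ in $\V$. By (i), (ii) and the identity $\Delta\Phi(f)=\Phi'(f)\Delta f+\Phi''(f)|\nabla f|^2$, we have $\Phi(f)\in\T$ whenever $0\ls f\in\T$, $\Phi\in C^\infty([0,\infty))$ and $\Phi(0)=0$.

\begin{lem}[Gigli \cite{gig15}; see also {\cite[\S2.4]{mn19}}]\label{lem-lap}
On $X$ we have $\La(r^2)\ls2N+2r\sqrt{NK}$.
\end{lem}

The cited bound, for $N>1$, is $\La(r^2/2)\ls Ns\coth s$ with $s=r\sqrt{K/N}$, and $s\coth s\ls1+s$. For $N=1$, apply it with $N'>1$ and let $N'\to1$.

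Our barrier in space is the function
\[
h=\frac{\rho^2}{(\rho^2-r^2)^2}\quad\text{on }B.
\]
Write $h=\Phi(r^2)$. Then $0\ls\Phi'(r^2)\ls2h^2$, $\Phi'(r^2)=2h^{3/2}/\rho$ and $\Phi''(r^2)=6h^2/\rho^2$, while $|\nabla r^2|\ls2\rho$ on $B$. So the chain rule and Lemma \ref{lem-lap} give
\begin{equation}\label{eq-h}
|\nabla h|\ls4h^{3/2},\qquad\La h\ls Ah^2\quad\text{on }B,\qquad\text{where }A=28N+6R\sqrt{NK}.
\end{equation}
Note also that $h\ls3/(2R^2)$ on $B_R$.

\section{Approximation of locally weak solutions}\label{sec-app}

We solve the heat equation on all of $X$, with a penalty that pulls the solution towards $u$ outside $B$. Put
\[
Z=\{r\ls\rho\},\qquad q=\min\{1,(r-\rho)_+\}.
\]
Thus $q$ is Lipschitz and vanishes exactly on the compact set $Z$. Choose a Lipschitz function $\chi\gs0$ with compact support in $B_{2R}$ and $\chi=1$ on $Z$, and let $U=\chi u$, extended by zero.

\begin{proof}[Proof of Theorem \ref{thm-app}]
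Fix $S\in(T,T_*)$ and let $\mathcal H=L^2(0,S;\V)$. We have $U\in\mathcal H$ and $\partial_tU\in L^2(X\times(0,S))$, so $U(0)\in L^2(X)$ is defined. Let $U_n=\min\{U,k_n\}$, with $k_n>0$ so large that
\[
\|U_n(0)-U(0)\|_{L^2(X)}^2+n\|U_n-U\|^2_{L^2(X\times(0,S))}\ls1/n.
\]
By the variational theory of linear parabolic equations \cite[Theorem 10.9]{bre11}, there is $u_n\in\mathcal H$, with $\partial_tu_n\in L^2(0,S;\V')$, such that
\begin{equation}\label{eq-pen}
\partial_tu_n-\Delta u_n=nq\,(U_n-u_n),\qquad u_n(0)=U_n(0).
\end{equation}
Since $0\ls U_n\ls k_n$, testing with $(u_n)_-$ and with $(u_n-k_n)_+$ shows that $0\ls u_n\ls k_n$.

We claim that a subsequence of $w_n=u_n-U$ tends to $0$ in $\mathcal H$. Consider the bounded linear functional
\[
\ell(w)=\int_0^Se^{-2t}\int_X\big(\partial_tU\,w+\ip{\nabla U}{\nabla w}\big)\,d\mu\,dt,\qquad w\in\mathcal H.
\]
By \eqref{eq-weak} and locality, $\ell(w)=0$ if $w$ vanishes outside $Z$. Test \eqref{eq-pen} with $e^{-2t}w_n$, and use $q(U_n-u_n)w_n\ls\frac12(U_n-U)^2-\frac12qw_n^2$. The result is
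\begin{equation}\label{eq-en}
\int_0^Se^{-2t}\int_X\Big(w_n^2+|\nabla w_n|^2+\frac n2\,qw_n^2\Big)\,d\mu\,dt\ls\frac1n-\ell(w_n).
\end{equation}
Hence $(w_n)$ is bounded in $\mathcal H$ and $\sqrt q\,w_n\to0$ in $L^2$. A subsequence converges weakly in $\mathcal H$, and its limit vanishes outside $Z$. Along this subsequence $\ell(w_n)\to0$, and \eqref{eq-en} proves the claim.

It remains to mollify in time. For $0<\varepsilon<S-T$, take $0\ls\zeta_\varepsilon\in C_c^\infty(0,\varepsilon)$ with integral $1$, and put $g^\varepsilon(t)=\int\zeta_\varepsilon(s)g(t+s)\,ds$ for $t\in[0,T]$. Both $u_n$ and $U_n$ are bounded and belong to $\mathcal H$. So $u_n^\varepsilon$ and $U_n^\varepsilon$ belong to $C^\infty([0,T];\V\cap L^\infty)$, and so does
\[
\Delta u_n^\varepsilon=\partial_tu_n^\varepsilon+nq\,(u_n^\varepsilon-U_n^\varepsilon).
\]
Therefore $0\ls u_n^\varepsilon\in C^\infty([0,T];\T)$, and $\Delta u_n^\varepsilon=\partial_tu_n^\varepsilon$ on $B$. For fixed $\varepsilon$, the claim gives $u_n^\varepsilon\to U^\varepsilon$ in $C^1([0,T];\V)$ along the subsequence. As $\varepsilon\to0$, $U^\varepsilon\to U$ in $L^2(0,T;\V)$ and $\partial_tU^\varepsilon\to\partial_tU$ in $L^2(X\times(0,T))$. Since $U=u$ on $B$, a diagonal sequence has the required properties.
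\end{proof}

\section{Local Li--Yau gradient estimates}

Fix $\alpha>1$ and $T\in(0,T_*)$, and set
\[
m=\frac{N\alpha^2}2,\qquad\kappa=\frac K{\alpha-1},\qquad b=\max\Big\{1,\frac{1+\kappa T}2\Big\},\qquad c=A+\frac{8m}{\alpha-1}.
\]
We first prove the estimate for the approximating functions.

\begin{lem}\label{lem-ly}
Let $0\ls v\in C^\infty([0,T];\T)$ satisfy $\Delta v=\partial_tv$ on $B$. Let $\delta>0$ and $f=\ln(1+v/\delta)$. Then, for every $t\in(0,T]$,
\[
|\nabla f|^2-\alpha\,\partial_tf\ls m\Big(\frac bt+ch\Big)\quad\text{almost everywhere on }B.
\]
\end{lem}

\begin{proof}
Put
\[
G=\frac{|\nabla f|^2-\alpha\,\partial_tf}m,\qquad y=\frac{(\alpha-1)|\nabla f|^2}m,\qquad\psi=\frac bt+ch.
\]
For each $t$ we have $f\in\T$, and hence $G\in\V\cap L^\infty$ by Lemma \ref{lem-boch}. By part (i) of that lemma, $|\nabla f|^2=|\nabla v|^2/(v+\delta)^2$ and $G$ are smooth functions of $t\in[0,T]$ with values in $L^\infty(X)$. In particular they are bounded on $X\times[0,T]$. We use the operator
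\[
\Pa g=\La g+2\ip{\nabla f}{\nabla g}-\partial_tg.
\]
All inequalities for $\Pa$ are meant on $B$, at each fixed time.

\smallskip
\emph{Step 1: $G$ is a subsolution.} On $B$ we have $\Delta f=\partial_tf-|\nabla f|^2$. Differentiating the weak form of this equation in $t$ gives $\Pa(\partial_tf)=0$. Inserting the equation into Lemma \ref{lem-boch}(iii) gives $\Pa|\nabla f|^2\gs\frac2N(\Delta f)^2-2K|\nabla f|^2$. Since $G+y=-\alpha\Delta f/m$ on $B$, it follows that
\begin{equation}\label{eq-G}
\Pa G\gs(G+y)^2-2\kappa y.
\end{equation}

\emph{Step 2: $\psi$ is a supersolution.} From $\kappa t\ls2b-1$ and $b\gs1$ we get
\[
\Big(\frac bt+y\Big)^2-2\kappa y-\Pa\Big(\frac bt\Big)\gs\Big(y-\frac{b-1}t\Big)^2+\frac{b-1}{t^2}\gs0.
\]
From \eqref{eq-h} and the arithmetic-geometric mean inequality we get
\[
\Pa h\ls Ah^2+8|\nabla f|h^{3/2}\ls Ah^2+\frac{8m}{\alpha-1}h^2+2yh=ch^2+2yh.
\]
Therefore
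\begin{equation}\label{eq-psi}
\Pa\psi\ls\Big(\frac bt+y\Big)^2+(ch)^2+2ych-2\kappa y\ls(\psi+y)^2-2\kappa y.
\end{equation}

\emph{Step 3: comparison.} Let $W=G-\psi$. Because $G$ is bounded, there are $t_0>0$ and $\rho'<\rho$ such that $W_+=0$ whenever $t\ls t_0$ or $r\gs\rho'$. So $W_+(t)$ belongs to $\V\cap L^\infty$ and has compact support in $B$. By \eqref{eq-G} and \eqref{eq-psi},
\[
\Pa W\gs(G+y)^2-(\psi+y)^2,
\]
and the right side is nonnegative where $W>0$. Testing with $W_+$, we obtain
\begin{align*}
\frac12\frac d{dt}\int_BW_+^2\,d\mu&\ls\int_B\big(-|\nabla W_+|^2+2W_+\ip{\nabla f}{\nabla W_+}\big)\,d\mu\\
&\ls\||\nabla f|\|_{L^\infty(X\times[0,T])}^2\int_BW_+^2\,d\mu.
\end{align*}
Since $W_+(t_0)=0$, Gronwall's lemma gives $W_+=0$ for all $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Apply Lemma \ref{lem-ly} to the functions $v_j$ of Theorem \ref{thm-app}, with $\delta=1/j$. Along a subsequence, $v_j$, $\partial_tv_j$ and $|\nabla v_j|$ converge almost everywhere to $u$, $\partial_tu$ and $|\nabla u|$. As $u>0$, we find
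\[
\frac{|\nabla u|^2}{u^2}-\alpha\frac{\partial_tu}u\ls\frac{mb}t+mch\quad\text{almost everywhere on }B\times(0,T).
\]
Since $\alpha^2/(\alpha-1)\gs4$, on $B_R$ we have
\[
mch\ls\frac{3N\alpha^2}{4R^2}\Big(\frac{11N\alpha^2}{\alpha-1}+6R\sqrt{NK}\Big)\ls9N^2\alpha^2\Big(\frac{\alpha^2}{(\alpha-1)R^2}+\frac{\sqrt K}R\Big).
\]
Letting $T$ decrease to $t$ through rational values gives \eqref{eq-main}. This also proves Theorem \ref{thm-zz}.
\end{proof}

\section{A sharp local Yau gradient estimate}\label{sec-yau}

This section is not needed for Theorem \ref{thm-main}. It uses one more standard fact, the weak local Poincar\'e inequality \cite{raj12,hk00}: for each ball $B'$ there is a constant $C$ with $\int_{B'}|g-g_{B'}|^2d\mu\ls C\int_X|\nabla g|^2d\mu$ for all $g\in\V$, where $g_{B'}$ is the mean of $g$ on $B'$.

\begin{proof}[Proof of Theorem \ref{thm-yau}]
Define $Z$, $q$ and $U$ as in Section \ref{sec-app}. If $Z=X$, testing the equation with $u$ gives $|\nabla u|=0$. Otherwise, choose a ball $B'$ with $\int_{B'}q\,d\mu>0$ and $q=1$ outside $B'$. The Poincar\'e inequality on $B'$ shows that $\int(|\nabla g|^2+qg^2)\,d\mu$ is coercive on $\V$.

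Let $U_n=\min\{U,k_n\}$, with $n\|U_n-U\|_2^2\ls1/n$. The Lax--Milgram lemma gives $u_n\in\V$ with $-\Delta u_n=nq(U_n-u_n)$. As before, $0\ls u_n\ls k_n$. Thus $u_n\in\T$, and $u_n$ is harmonic on $B$. Testing with $w_n=u_n-U$ gives
\[
\int\Big(|\nabla w_n|^2+\frac n2qw_n^2\Big)\,d\mu\ls\frac1n-\int\ip{\nabla U}{\nabla w_n}\,d\mu.
\]
The argument following \eqref{eq-en} shows that $u_n\to U$ in $\V$ along a subsequence. It is therefore enough to prove the bound for $|\nabla f|$, where $f=\ln(1+v/\delta)$, $\delta>0$, and $0\ls v\in\T$ is harmonic on $B$.

Put $g=|\nabla f|^2\in\V\cap L^\infty$, $\theta=1/(N-1)$ and $z=e^{-\theta f}-1\in\T$. On $B$ we have $\Delta f=-g$ and $\Delta z=\theta(1+\theta)e^{-\theta f}g$. Also $|\nabla z|^2=\theta^2e^{-2\theta f}g$ and $(1+\theta)/N=\theta$. Apply Lemma \ref{lem-boch}(iii) to $z$, and divide by $\theta^2e^{-2\theta f}$ (that is, absorb this factor into the test function). We obtain
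\begin{multline*}
\tfrac12\La g-2\theta\ip{\nabla f}{\nabla g}+(2\theta^2+\theta)g^2\\
\gs\theta(1+\theta)g^2+(1+\theta)\big(\theta g^2-\ip{\nabla f}{\nabla g}\big)-Kg
\end{multline*}
on $B$. Equivalently,
\[
\tfrac12\La g+(1-\theta)\ip{\nabla f}{\nabla g}\gs\theta g\big(g-(N-1)K\big).
\]
Now let $c'=(N-1)A+16(N-2)^2$ and $W=g-(N-1)K-c'h$. By \eqref{eq-h},
\[
\tfrac12\La W+(1-\theta)\ip{\nabla f}{\nabla W}\gs\theta g(W+c'h)-\tfrac12c'Ah^2-4|1-\theta|\,c'\sqrt g\,h^{3/2}.
\]
Where $W>0$ we have $g\gs c'h>0$, so there the right side is at least
\[
\theta gW+\theta gh\Big(c'-\tfrac12(N-1)A-4|N-2|\sqrt{c'}\Big)\gs\theta gW.
\]
The last step uses $4|N-2|\sqrt{c'}\ls c'/2+8(N-2)^2$. Since $g$ is bounded, $W_+$ has compact support in $B$. Testing with $e^{2(1-\theta)f}W_+$ cancels the drift term and leaves
\[
\int_Be^{2(1-\theta)f}\Big(\tfrac12|\nabla W_+|^2+\theta gW_+^2\Big)\,d\mu\ls0.
\]
Hence $W_+=0$, and on $B_R$
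\[
g\ls(N-1)K+\frac{9(N-1)\sqrt{NK}}R+\frac{66N^2}{R^2}\ls\Big(\sqrt{(N-1)K}+\frac{9N}R\Big)^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ams16} L. Ambrosio, A. Mondino, G. Savar\'e, \emph{On the Bakry--\'Emery condition, the gradient estimates and the local-to-global property of $RCD^*(K,N)$ metric measure spaces}, J. Geom. Anal. 26 (2016), 24--56.

\bibitem{bq00} D. Bakry, Z. Qian, \emph{Some new results on eigenvectors via dimension, diameter, and Ricci curvature}, Adv. Math. 155 (2000), 98--153.

\bibitem{by26} F. Baudoin, G. Yang, \emph{Li--Yau inequalities on Dirichlet spaces}, arXiv:2612.09973.

\bibitem{bha26} S. Bhattacharyya, \emph{An asymptotic Liouville-type theorem for systems of Lane--Emden equations on $RCD^*(-K,N)$ spaces via gradient estimates}, arXiv:2608.08527.

\bibitem{bre11} H. Brezis, \emph{Functional analysis, Sobolev spaces and partial differential equations}, Springer, 2011.

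\bibitem{cy75} S. Y. Cheng, S.-T. Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{eks15} M. Erbar, K. Kuwada, K.-T. Sturm, \emph{On the equivalence of the entropic curvature-dimension condition and Bochner's inequality on metric measure spaces}, Invent. Math. 201 (2015), 993--1071.

\bibitem{gm14} N. Garofalo, A. Mondino, \emph{Li--Yau and Harnack type inequalities in $RCD^*(K,N)$ metric measure spaces}, Nonlinear Anal. 95 (2014), 721--734.

\bibitem{gig15} N. Gigli, \emph{On the differential structure of metric measure spaces and applications}, Mem. Amer. Math. Soc. 236 (2015), no. 1113.

\bibitem{gt17} N. Gigli, L. Tamanini, \emph{Second order differentiation formula on compact $RCD^*(K,N)$ spaces}, arXiv:1701.03932.

\bibitem{hk00} P. Haj{\l}asz, P. Koskela, \emph{Sobolev met Poincar\'e}, Mem. Amer. Math. Soc. 145 (2000), no. 688.

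\bibitem{hz17} J.-C. Huang, H.-C. Zhang, \emph{Sharp gradient estimate for heat kernels on $RCD^*(K,N)$ metric measure spaces}, arXiv:1701.01803.

\bibitem{jia15} R. Jiang, \emph{The Li--Yau inequality and heat kernels on metric measure spaces}, J. Math. Pures Appl. 104 (2015), 29--57.

\bibitem{kel57} J. B. Keller, \emph{On solutions of $\Delta u=f(u)$}, Comm. Pure Appl. Math. 10 (1957), 503--510.

\bibitem{lw02} P. Li, J. Wang, \emph{Complete manifolds with positive spectrum, II}, J. Differential Geom. 62 (2002), 143--162.

\bibitem{ly86} P. Li, S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. 156 (1986), 153--201.

\bibitem{lio69} J.-L. Lions, \emph{Quelques m\'ethodes de r\'esolution des probl\`emes aux limites non lin\'eaires}, Dunod, 1969.

\bibitem{mn19} A. Mondino, A. Naber, \emph{Structure theory of metric measure spaces with lower Ricci curvature bounds}, J. Eur. Math. Soc. 21 (2019), 1809--1854.

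\bibitem{oss57} R. Osserman, \emph{On the inequality $\Delta u\geq f(u)$}, Pacific J. Math. 7 (1957), 1641--1647.

\bibitem{raj12} T. Rajala, \emph{Local Poincar\'e inequalities from stable curvature conditions on metric spaces}, Calc. Var. PDE 44 (2012), 477--494.

\bibitem{sav14} G. Savar\'e, \emph{Self-improvement of the Bakry--\'Emery condition and Wasserstein contraction of the heat flow in $RCD(K,\infty)$ metric measure spaces}, Discrete Contin. Dyn. Syst. 34 (2014), 1641--1661.

\bibitem{zz16} H.-C. Zhang, X.-P. Zhu, \emph{Local Li--Yau's estimates on $RCD^*(K,N)$ metric measure spaces}, Calc. Var. PDE 55 (2016), Art. 93; arXiv:1602.05347.

\end{thebibliography}
\end{document}
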